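\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[left=3.25cm,right=3.25cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph*)}}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm{D}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Frel}{\overline{\mathscr{F}}_{u_0}}
\newcommand{\dL}{\,\mathrm{d}\mathscr{L}^{2}}
\newcommand{\dH}{\,\mathrm{d}\mathscr{H}^{1}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
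\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A barrier proof of the ellipticity threshold]{A barrier proof of the sharp ellipticity threshold\\ for $\sobo^{1,1}$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gmeineder's theorem that, for every $\mu>3$, bounded $\bv$-minimizers of autonomous $\mu$-elliptic functionals of linear growth need not belong to $\sobo^{1,1}$. The proof is a comparison with one explicit barrier. It uses the standard radially symmetric integrand and a polynomial Dirichlet datum, and it shows that every minimizer jumps along a segment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Variational problems modelled on the non-parametric area integral are solved in the space $\bv$, and the first regularity question is whether their minimizers are Sobolev functions. To fix the setting, let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $F\colon\R^2\to\R$ be convex and of \emph{linear growth}:
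\begin{equation}\label{eq:growth}
c_1|z|-c_2\le F(z)\le c_3(1+|z|)\qquad\text{for all }z\in\R^2
\end{equation}
with constants $c_1,c_2,c_3>0$. For $u_0\in\sobo^{1,1}(\Omega)$, the Dirichlet problem is
\begin{equation}\label{eq:dirichlet}
\text{to minimize}\quad \FF[v]\coloneqq\int_\Omega F(\nabla v)\dL\quad\text{over }\sobo^{1,1}_{u_0}(\Omega)\coloneqq u_0+\sobo^{1,1}_0(\Omega).
\end{equation}
Gradients of minimizing sequences may concentrate, so one passes to the relaxed functional
\begin{equation}\label{eq:relaxed}
\begin{split}
\Frel[u]\coloneqq\int_\Omega F(\nabla u)\dL&+\int_\Omega F^\infty\Big(\frac{\mathrm{d}\D^su}{\mathrm{d}|\D^su|}\Big)\,\mathrm{d}|\D^su|\\
&+\int_{\partial\Omega}F^\infty\big((u_0-u)\nu_{\partial\Omega}\big)\dH,\qquad u\in\bv(\Omega).
\end{split}
\end{equation}
Here $\D u=\nabla u\,\mathscr L^2+\D^su$ is the Lebesgue decomposition of $\D u$, $\nu_{\partial\Omega}$ is the outer unit normal, and $F^\infty(z)\coloneqq\lim_{t\to\infty}F(tz)/t$. A minimizer of $\Frel$ over $\bv(\Omega)$ is called a \emph{$\bv$-minimizer} of \eqref{eq:dirichlet}, and it is \emph{singular} if it does not lie in $\sobo^{1,1}(\Omega)$.

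\subsection{\texorpdfstring{$\mu$}{mu}-ellipticity and the main result}
For $\mu>1$, an integrand $F\in\hold^2(\R^2)$ is \emph{$\mu$-elliptic} if, for some $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{eq:muell}
\lambda(1+|z|)^{-\mu}|\xi|^2\le\nabla^2F(z)\xi\cdot\xi\le\Lambda(1+|z|)^{-1}|\xi|^2\qquad\text{for all }z,\xi\in\R^2 .
\end{equation}
The area integrand corresponds to $\mu=3$. The $\sobo^{1,1}$-regularity theory for bounded minimizers, developed by Bildhauer \cite{Bil02,Bil03} and by Beck and Schmidt \cite{BS13}, reaches up to this exponent. Gmeineder \cite[Theorem 1.1]{Gme26} recently showed that it cannot go further: for every $\mu>3$ there are a $\mu$-elliptic $F$, a bounded Lipschitz domain $\Omega\subset\R^2$ and a datum $u_0\in\sobo^{1,1}(\Omega)$ for which \eqref{eq:dirichlet} has a bounded singular $\bv$-minimizer.

Our purpose is to give a simpler proof of this theorem. We take
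\begin{equation}\label{eq:F}
F(z)\coloneqq f(|z|),\qquad f(t)\coloneqq t+\frac{(1+t)^{2-\mu}}{\mu-2},
\end{equation}
which is, up to an additive constant, the model integrand of Bildhauer and Fuchs (see, e.g., \cite{BF19}). The domain is the T-shaped polygon $\Omega\coloneqq Q^+\cup\Gamma\cup Q^-$ of Figure \ref{fig:T}, where
\begin{equation}\label{eq:Omega}
Q^+\coloneqq(-\tfrac12,\tfrac12)\times(0,1),\quad
\Gamma\coloneqq(-\tfrac14,\tfrac14)\times\{0\},\quad
Q^-\coloneqq(-\tfrac14,\tfrac14)\times(-1,0).
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\mu>3$. The integrand $F$ from \eqref{eq:F} belongs to $\hold^2(\R^2)$, has linear growth and is $\mu$-elliptic. Moreover, there is $M_0=M_0(\mu)>0$ such that the following hold for $\Omega=Q^+\cup\Gamma\cup Q^-$, every $M\ge M_0$ and the Dirichlet datum
\[
u_0(x,y)\coloneqq M(32x^2+8y-5).
\]
\begin{enumerate}
\item\label{it:exist} Problem \eqref{eq:dirichlet} has a bounded $\bv$-minimizer.
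\item\label{it:jump} Every $\bv$-minimizer $u$ satisfies $u\ge M$ a.e.\ in $Q^+$ and $u\le-M$ a.e.\ in $Q^-$.
\end{enumerate}
In particular, there is a $\bv$-minimizer $u\in(\bv(\Omega)\cap\lebe^\infty(\Omega))\setminus\sobo^{1,1}(\Omega)$.
\end{theorem}

Let $\Sigma_u$ be the singular set of $u$, that is, the set of points of $\Omega$ which have no neighbourhood where $u$ is of class $\hold^{1,\alpha}$ for all $0<\alpha<1$. By \ref{it:jump}, no minimizer is even continuous near a point of $\Gamma$. Hence the dimension bound which \cite[Corollary 1.2]{Gme26} gives for one minimizer holds, in our example, for all of them.

\begin{corollary}
Every $\bv$-minimizer $u$ in Theorem \ref{thm:main} satisfies $\Gamma\subset\Sigma_u$, and therefore $\dim_{\mathscr H}(\Sigma_u)\ge1$.
\end{corollary}

\begin{remark}
The example in \cite{Gme26} has an anisotropic integrand and discontinuous boundary values. Remarks 1.3 and 5.5 of that paper leave open whether radial symmetry of $F$, or better boundary values, restore $\sobo^{1,1}$-regularity. Theorem \ref{thm:main} shows that on Lipschitz domains they do not, even when assumed together.
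\end{remark}

\subsection{Organization of the paper}
The standard facts about $\bv$ that we use are stated in \S\ref{sec:prelim}. In \S\ref{sec:outline} we discuss the earlier constructions and the origin of the ideas used here. The proof occupies \S\ref{sec:integrand}, where the ellipticity of $F$ is checked, and \S\ref{sec:singular}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
Points of $\R^2$ are written $(x,y)$, and $e_2=(0,1)$. We put $t_+\coloneqq\max\{t,0\}$. The Lebesgue measure is $\mathscr L^2$ and the one-dimensional Hausdorff measure is $\mathscr H^1$. Boundary values of Sobolev and $\bv$-functions are understood as traces.

\subsection{Functions of bounded variation and relaxations}
Let $\Omega\subset\R^2$ be any bounded Lipschitz domain, let $F$ be convex with \eqref{eq:growth}, and let $u_0\in\sobo^{1,1}(\Omega)$. The following classical result says that \eqref{eq:relaxed} is the relaxation of \eqref{eq:dirichlet}. It goes back to \cite{GS64,Res68,GMS79}; see also \cite[Appendices A and B]{Bil03} and \cite{BS13}.

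\begin{lemma}\label{lem:relax}
Let $u\in\bv(\Omega)$. If $v_j\in\sobo^{1,1}_{u_0}(\Omega)$ and $v_j\to u$ in $\lebe^1(\Omega)$, then $\Frel[u]\le\liminf_j\FF[v_j]$. Moreover, there is such a sequence with $\FF[v_j]\to\Frel[u]$.
\end{lemma}

Since $\Frel=\FF$ on $\sobo^{1,1}_{u_0}(\Omega)$, it follows that
\begin{equation}\label{eq:nogap}
m\coloneqq\inf_{\sobo^{1,1}_{u_0}(\Omega)}\FF=\inf_{\bv(\Omega)}\Frel,
\end{equation}
and that \emph{$u\in\bv(\Omega)$ is a $\bv$-minimizer if and only if it is the $\lebe^1$-limit of a minimizing sequence for \eqref{eq:dirichlet}}.

Next, let $Q\subset\Omega$ be an open rectangle, and extend $\varphi\in\sobo^{1,1}(Q)$ by zero. The extension lies in $\bv(\R^2)$, and the singular part of its gradient is $-\varphi\,\nu_{\partial Q}\mathscr H^1$ on $\partial Q$, where the trace is taken from inside $Q$; see \cite[\S\S3.7--3.8]{AFP00}. If $F^\infty=|\cdot|$, we thus have, for every $v\in\sobo^{1,1}_{u_0}(\Omega)$,
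\begin{equation}\label{eq:glue}
\Frel[v+\varphi]=\FF[v]+\int_Q\big(F(\nabla v+\nabla\varphi)-F(\nabla v)\big)\dL+\int_{\partial Q}|\varphi|\dH .
\end{equation}
The part of the last integral over $\partial Q\cap\Omega$ is the second term of \eqref{eq:relaxed}, and the part over $\partial Q\cap\partial\Omega$ is the third.

\section{Previous approaches and outline of the proof}\label{sec:outline}
\subsection{Available constructions}
For integrands depending on the space variable, singular minimizers were found by Giaquinta, Modica and Sou\v cek \cite{GMS79} and by Bildhauer \cite[\S4.4]{Bil03}. There the jump is located at the minimum of a weight.

The two closest works treat autonomous integrands, and both construct an exact solution of the Euler--Lagrange equation. Gmeineder \cite{Gme26} starts from an anisotropic integrand on a cone, for which the equation separates and reduces to a nonlinear ordinary differential equation. He adds a jump to the resulting solution and proves minimality by duality. The main part of his proof is the extension of the integrand from the cone to a $\mu$-elliptic function on $\R^2$, by modifying its Fenchel conjugate. De Filippis \cite{DeF26} considers the radial integrands $(1+|z|^p)^{1/p}$ with $p>2$, which correspond to $\mu=p+1$. She applies the Cauchy--Kovalevskaya theorem to a dual equation of Born--Infeld type and obtains a minimizer which lies in $\sobo^{1,1}$ but is not locally Lipschitz. In both examples the gradient grows like $|y|^{-2/(\mu-1)}$ near $\{y=0\}$, and we take this rate from them.

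\subsection{Strategy of the proof}
To force a jump, it is enough to bound a minimizer from below on one side of $\Gamma$ and from above on the other. This requires only a \emph{subsolution}, and a subsolution can be written down for the model integrand. Thus there is no integrand to construct, no differential equation to solve and no dual problem. In exchange, the minimizer comes from the direct method and is not given by a formula.

For a function $w$ with non-vanishing gradient, put $g=|\nabla w|$ and $\nu=\nabla w/g$. Then
\[
\dv\nabla F(\nabla w)=f'(g)\dv\nu+\nu\cdot\nabla\big(f'(g)\big).
\]
We bend the level lines of $w$ so that their curvature $\dv\nu$ is of order $y$. If $w$ grows like $y^r$ away from $\{y=0\}$, the last term is of order $y^{(\mu-1)(1-r)-1}$. The curvature can absorb it if $(\mu-1)(1-r)\ge2$, and this is compatible with $r>0$ exactly when $\mu>3$.

Since $w$ has infinite slope on $\{y=0\}$, it can be compared with a minimizer without any information on that line. This is a classical device of Bernstein \cite{Ber12} and Finn \cite{Fin65} for showing that boundary values are not attained; see \cite[\S14.4]{GT01}. Proposition \ref{prop:comparison} is a variational form of it, which we apply on the two sides of an interior segment. Finally, letting $\partial\Omega$ run along $\{y=0\}$ gives the datum room to change sign smoothly. A related idea appears in \cite{DeF26}, where the boundary touches the singular line to infinite order.

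\begin{figure}[ht]
\begin{tikzpicture}[x=4cm,y=1.5cm]
\fill[blue!8] (-.5,0) rectangle (.5,1);
\fill[blue!8] (-.25,-1) rectangle (.25,0);
\draw[very thick] (-.5,0)--(-.5,1)--(.5,1)--(.5,0);
\draw[very thick] (-.25,0)--(-.25,-1)--(.25,-1)--(.25,0);
\draw (-.5,0)--(-.25,0) (.25,0)--(.5,0);
\draw[dashed] (-.25,0)--(.25,0);
\node at (0,.65) {$Q^+$};
\node at (0,-.55) {$Q^-$};
\node[above] at (0,0) {$\Gamma$};
\node[right] at (.5,.5) {$u_0\ge3M$};
\node[right] at (.25,-.55) {$u_0\le-3M$};
\end{tikzpicture}
\caption{The domain $\Omega$ (not to scale). The indicated bounds on $u_0$ hold on the thick parts of $\partial\Omega$.}
\label{fig:T}
\end{figure}

\section{The \texorpdfstring{$\mu$}{mu}-elliptic integrand \texorpdfstring{$F$}{F}}\label{sec:integrand}
From now on $\mu>3$, and $F$ is given by \eqref{eq:F}. We have
\[
f'(t)=1-(1+t)^{1-\mu}\qquad\text{and}\qquad f''(t)=(\mu-1)(1+t)^{-\mu},
\]
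so $f'$ increases from $0$ to $1$ on $[0,\infty)$. The next lemma is well known.

\begin{lemma}\label{lem:F}
The integrand $F$ belongs to $\hold^2(\R^2)$ and is $\mu$-elliptic. It satisfies $|z|\le F(z)\le1+|z|$, and hence $F^\infty=|\cdot|$.
\end{lemma}
\begin{proof}
The bounds on $F$ are clear from \eqref{eq:F}. For $t=|z|>0$, the eigenvalues of $\nabla^2F(z)$ are $f''(t)$ and $f'(t)/t$. As $z\to0$, both tend to $\mu-1$ and $\nabla F(z)\to0$, so $F\in\hold^2(\R^2)$. Since $f'(t)/t$ is the mean of the decreasing function $f''$ over $[0,t]$,
\[
\frac{\mu-1}{(1+t)^{\mu}}=f''(t)\le\frac{f'(t)}{t}=\frac{f'(t)/t+f'(t)}{1+t}\le\frac{(\mu-1)+1}{1+t}.
\]
This is \eqref{eq:muell} with $\lambda=\mu-1$ and $\Lambda=\mu$.
\end{proof}

\section{Existence of singular minimizers}\label{sec:singular}
\subsection{The barrier}
For $M>0$ and $(x,y)\in\overline{Q^+}$, define
\begin{equation}\label{eq:w}
\boxed{\,w(x,y)\coloneqq M\big(1+y^re^{rx^2/2}\big),\qquad r\coloneqq\frac{\mu-3}{\mu-1}.\,}
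\end{equation}
Because $\mu>3$, we have $0<r<1$. Hence $w\in\sobo^{1,1}(Q^+)\cap\hold(\overline{Q^+})$ and
\begin{equation}\label{eq:wbounds}
M\le w\le 3M .
\end{equation}

\begin{lemma}\label{lem:barrier}
There is $M_0=M_0(\mu)>0$ such that, for $M\ge M_0$, the field $\sigma\coloneqq\nabla F(\nabla w)$ has a Lipschitz extension to $\overline{Q^+}$ and satisfies
\[
\sigma=e_2\quad\text{on }\{y=0\},\qquad\qquad\dv\sigma\ge\frac y8\quad\text{in }Q^+ .
\]
\end{lemma}
\begin{proof}
In $Q^+$ we have $\nabla w=g\nu$ and $\sigma=f'(g)\nu$, where
\[
\nu\coloneqq\frac{(xy,1)}{\sqrt{1+x^2y^2}},\qquad g\coloneqq My^{r-1}h,\qquad h\coloneqq re^{rx^2/2}\sqrt{1+x^2y^2}.
\]
The unit vector field $\nu$ and the function $h\ge r$ are smooth on all of $\R^2$ and independent of $M$. Thus $g\ge Mry^{r-1}\ge Mr$ and $|\nabla g|\le c(\mu)My^{r-2}$ in $Q^+$. Since $(\mu-1)(1-r)=2$, there is $C=C(\mu)$ such that
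\begin{equation}\label{eq:error}
\big|\nabla\big(f'(g)\big)\big|\le(\mu-1)g^{-\mu}|\nabla g|\le CM^{1-\mu}y^{(\mu-1)(1-r)-1}=CM^{1-\mu}y .
\end{equation}
In particular, $\nabla\sigma$ is bounded on the rectangle $Q^+$, so $\sigma$ is Lipschitz. As $y\searrow0$, we have $g\to\infty$ and $\nu\to e_2$, and therefore $\sigma\to e_2$.

The derivative of $s\mapsto(s,1)/\sqrt{1+s^2}$ is $(1,-s)/(1+s^2)^{3/2}$. With $s=xy$, this gives
\[
\dv\nu=\frac{(1-x^2)\,y}{(1+x^2y^2)^{3/2}}\ge\frac{3/4}{(5/4)^{3/2}}\,y\ge\frac y2\qquad\text{in }Q^+ .
\]
Choose $M_0$ so large that $f'(M_0r)\ge\frac12$ and $CM_0^{1-\mu}\le\frac18$. For $M\ge M_0$, \eqref{eq:error} then yields
\[
\dv\sigma=f'(g)\dv\nu+\nu\cdot\nabla\big(f'(g)\big)\ge\frac y4-\frac y8=\frac y8 .\qedhere
\]
\end{proof}

\subsection{Comparison and conclusion}
Fix $M\ge M_0$. The point of the next statement is that nothing is assumed on the bottom side of the rectangle.

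\begin{proposition}\label{prop:comparison}
Let $0<a\le\frac12$, and let $Q\coloneqq(-a,a)\times(0,1)$, with bottom side $B\coloneqq[-a,a]\times\{0\}$. Let $\Omega\supset Q$ be a bounded Lipschitz domain with $\partial Q\setminus B\subset\partial\Omega$, and let $u_0\in\hold^1(\R^2)$ satisfy $u_0\ge w$ on $\partial Q\setminus B$. Then every $\bv$-minimizer $u$ of \eqref{eq:dirichlet} satisfies $u\ge w$ a.e.\ in $Q$.
\end{proposition}
\begin{proof}
Let $v\in\sobo^{1,1}_{u_0}(\Omega)$ and put $\varphi\coloneqq(w-v)_+\in\sobo^{1,1}(Q)$. The trace of $\varphi$ on $\partial Q\setminus B$ is $(w-u_0)_+=0$. Moreover,
\[
F(\nabla v+\nabla\varphi)-F(\nabla v)\le\sigma\cdot\nabla\varphi\qquad\text{a.e.\ in }Q .
\]
Indeed, a.e.\ on $\{v\ge w\}$ both sides vanish, and a.e.\ on $\{v<w\}$ this is the convexity inequality $F(\nabla w)-F(\nabla v)\le\nabla F(\nabla w)\cdot(\nabla w-\nabla v)$. Extend $\varphi$ by zero. Then \eqref{eq:nogap}, \eqref{eq:glue} and the divergence theorem for $\varphi\sigma\in\sobo^{1,1}(Q;\R^2)$ give
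\begin{align*}
m-\FF[v]\le\Frel[v+\varphi]-\FF[v]&\le\int_Q\sigma\cdot\nabla\varphi\dL+\int_B\varphi\dH\\
&=-\int_Q\varphi\dv\sigma\dL+\int_B(1-\sigma\cdot e_2)\,\varphi\dH .
\end{align*}
By Lemma \ref{lem:barrier}, the last integral vanishes and $\dv\sigma\ge y/8$. Hence
\begin{equation}\label{eq:key}
\int_Qy\,(w-v)_+\dL\le8\big(\FF[v]-m\big)\qquad\text{for all }v\in\sobo^{1,1}_{u_0}(\Omega).
\end{equation}
By Lemma \ref{lem:relax}, there are $v_j\in\sobo^{1,1}_{u_0}(\Omega)$ with $v_j\to u$ in $\lebe^1(\Omega)$ and $\FF[v_j]\to\Frel[u]=m$. Passing to the limit in \eqref{eq:key} gives $\int_Qy\,(w-u)_+\dL=0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $F$ are Lemma \ref{lem:F}. Let $M_0$ be as in Lemma \ref{lem:barrier}, and let $\Omega$, $M$ and $u_0$ be as in the theorem.

On \ref{it:exist}. Take a minimizing sequence for \eqref{eq:dirichlet} and truncate it at the levels $\pm\max_{\overline\Omega}|u_0|$. This preserves the boundary values, and it does not increase $\FF$ because $f$ is increasing. The new minimizing sequence is bounded in $\lebe^\infty(\Omega)$ and, as $F(z)\ge|z|$, in $\sobo^{1,1}(\Omega)$. A subsequence therefore converges in $\lebe^1(\Omega)$ to some $u\in\bv(\Omega)\cap\lebe^\infty(\Omega)$. By Lemma \ref{lem:relax} and \eqref{eq:nogap}, $u$ is a $\bv$-minimizer.

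On \ref{it:jump}. Let $u$ be any $\bv$-minimizer. The datum $u_0=M(32x^2+8y-5)$ satisfies
\[
u_0\ge3M\quad\text{on }\partial Q^+\cap\{y>0\},\qquad\qquad u_0\le-3M\quad\text{on }\overline{Q^-}.
\]
By \eqref{eq:wbounds} and Proposition \ref{prop:comparison} with $a=\frac12$, we get $u\ge w\ge M$ a.e.\ in $Q^+$. Since $F$ is radial, $-u(x,-y)$ is a $\bv$-minimizer on the reflected domain $\{(x,y)\colon(x,-y)\in\Omega\}$ for the datum $-u_0(x,-y)$. Proposition \ref{prop:comparison} applies to it with $a=\frac14$ and gives $u\le-M$ a.e.\ in $Q^-$.

By \ref{it:jump}, the traces of $u$ on $\Gamma$ from above and from below differ by at least $2M$. For a function in $\sobo^{1,1}(\Omega)$ they would coincide. Thus no $\bv$-minimizer lies in $\sobo^{1,1}(\Omega)$, and together with \ref{it:exist} this proves the last assertion.
\end{proof}

\begin{remark}
The argument also covers maps from $\R^n$ to $\R^N$ for all $n\ge2$ and $N\ge1$, since the facts in \S\ref{sec:prelim} hold in this generality. For $N=1$, use the boxes $(-\frac12,\frac12)^{n-1}\times(0,1)$ and $(-a,a)^{n-1}\times(-1,0)$ with $a=1/(4\sqrt{n-1})$, the datum $u_0=M(32(x_1^2+\dots+x_{n-1}^2)+8x_n-5)$ and the barrier $w(x_1,x_n)$. For $N\ge2$, take the datum $(u_0,0,\dots,0)$. Setting the last $N-1$ components of a map to zero does not increase $\FF$, so the scalar and vectorial infima agree. Hence the first component of every vectorial $\bv$-minimizer is a scalar one, and $(u,0,\dots,0)$ is a vectorial $\bv$-minimizer whenever $u$ is a scalar one.
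\end{remark}

\end{document}
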